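\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}\newcommand{\om}{\omega}
\newcommand{\mf}{\mathfrak{m}}\newcommand{\nf}{\mathfrak{n}}
\newcommand{\C}{\mathbb{C}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\K}{\mathbb{K}}
\newcommand{\lx}{\mathsf{x}}\newcommand{\ly}{\mathsf{y}}

\title{A Short Proof of the Pseudo-Unitarizability Criteria for Generalized Weyl Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hartwig determined which indecomposable weight modules over a rank one
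generalized Weyl algebra, supported on a real orbit, are pseudo-unitarizable.
We derive his criteria and his formulas for the dual modules, for all five
families, from three short lemmas of linear algebra. The proof does not use the
classification of weight modules. We also point out a normalization that is
needed for the last family.
\end{abstract}

\section{Introduction}
A module over a ring with involution is pseudo-unitarizable when it carries a
non-degenerate, possibly indefinite, form for which $a^\ast$ is adjoint to $a$.
Under suitable finiteness assumptions this means that the module is isomorphic
to its dual, as was shown by Mazorchuk and Turowska \cite{MT}. To decide the
question for a given list of modules, one must therefore compute their duals
and recognize when two modules are isomorphic.

For the generalized Weyl algebras of Bavula \cite{B}, Drozd, Guzner and
Ovsienko \cite{DGO} arranged the indecomposable weight modules into five
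families. Hartwig \cite[Theorems 5.2, 5.3, 5.6, 5.8, 5.13]{H} found the
pseudo-unitarizable members of each family when the support lies in a real
orbit. His proof, the only one we know of, takes the families one at a time.
It uses both the completeness of the list in \cite{DGO} and the description of
the isomorphisms between its members. For the last family it constructs two
bases of the dual recursively, and solves a system of recurrences for the
coefficients.

Here we regard each of these modules as a row or a cycle of vector spaces,
joined by an invertible shift and labelled by letters. The proof then consists
of three observations.
\begin{enumerate}
\item[1)] Duality interchanges the letters $\lx$ and $\ly$
(Lemma \ref{lem:dual}).
\item[2)] The skew polynomial of the dual of a cycle comes from one telescoping
sum (Lemma \ref{lem:poly}).
\item[3)] Isomorphisms are block triangular for the lexicographic order on
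words (Lemma \ref{lem:iso}).
\end{enumerate}
The first two replace the computations in \cite{H}, and the third replaces the
appeal to \cite{DGO}. The results are Theorems \ref{thm:strings},
\ref{thm:nobreaks} and \ref{thm:second}. As in \cite{H}, the residue fields and
the automorphisms induced on them are arbitrary. For words beginning with
$\ly$, the printed definition of the last family in \cite{H} is not normalized
in the way that the theorem there requires. We treat both normalizations; see
Remark \ref{rem:conv} and Section \ref{sec:example}.

Several ideas are borrowed. Hartwig and Rosso \cite{HR} label every position of
a finite orbit by one of $1,\lx,\ly,0$ in order to compute tensor products.
One full turn of our shift is the operator $Z$ of \cite{H}.
Lemma \ref{lem:iso} is an elementary piece of the functorial filtration method
of Gelfand and Ponomarev \cite{GP}, \cite{BR}, and is close to the description
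of maps between string and band modules in \cite{CB}, \cite{K}. Semilinear
versions of that theory are given in \cite{BC}, \cite{MY}. That duality
complements a word is also familiar for $BT_1$ modules \cite{PU}, and symmetric
representations of certain gentle algebras are classified in \cite{BCW}. The
telescoping sum is a skew version of the usual argument that a companion matrix
is similar to its transpose.

Sections \ref{sec:setup}--\ref{sec:modules} contain the definitions and the
modules, Section \ref{sec:main} the lemmas and theorems, and
Section \ref{sec:example} an example.

\section{Setup}\label{sec:setup}
We fix
\begin{itemize}
\item a commutative unital ring $R$,
\item commuting automorphisms $\si$ and $\ast$ of $R$, with $r^{\ast\ast}=r$, and
\item an element $t=t^\ast$ of $R$.
\end{itemize}
The \emph{generalized Weyl algebra} $A=R(\si,t)$ is obtained by adjoining $X,Y$
to $R$, subject to
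\[YX=t,\quad XY=\si(t),\quad Xr=\si(r)X,\quad Yr=\si^{-1}(r)Y\qquad(r\in R).\]
It is graded, $A=\bigoplus_k A_k$, with $X,R,Y$ in degrees $1,0,-1$. Setting
$X^\ast=Y$ extends $\ast$ to an involution of $A$ that reverses products.

We also fix a $\si$-orbit $\om$ of maximal ideals which is \emph{real}, that is,
$\mf^\ast=\mf$ for all $\mf\in\om$. Put $\K_\mf=R/\mf$ and
$R_\om=\bigoplus_{\mf\in\om}\K_\mf$. Then $\si$ acts on $R_\om$, taking $\K_\mf$
to $\K_{\si(\mf)}$, and $\ast$ induces a conjugation $\al\mapsto\overline\al$ on
each $\K_\mf$. By a \emph{module} we mean an $A$-module
$V=\bigoplus_{\mf\in\om}V_\mf$ whose weight spaces $V_\mf=\{v:\mf v=0\}$ are
finite-dimensional over $\K_\mf$.

\section{Forms and duals}\label{sec:forms}
\begin{definition}[\cite{H}]
An \emph{admissible form} on a module $V$ is a biadditive map
$F:V\times V\to R_\om$ such that
\[F(rv,v')=rF(v,v'),\qquad F(av,v')=\si^k\big(F(v,a^\ast v')\big)
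\qquad(r\in R,\ a\in A_k).\]
The module is \emph{pseudo-unitarizable} if it has an admissible form whose left
and right radicals are zero.
\end{definition}

For a $\K_\mf$-space $M$, let $M^\sharp$ be the space of conjugate-linear maps
$M\to\K_\mf$. The \emph{finitistic dual} of $V$ is
$V^\sharp=\bigoplus_\mf(V_\mf)^\sharp$. We extend functionals on direct summands
by zero. Since $\om$ is real, $V^\sharp$ then consists of the additive maps
$\ph:V\to R_\om$ that satisfy $\ph(rv)=r^\ast\ph(v)$ and vanish on almost all
weight spaces. As $(ab)^\ast=b^\ast a^\ast$, it is a module under
\[(a\ph)(v)=\si^k\big(\ph(a^\ast v)\big)\qquad(a\in A_k).\]

\begin{proposition}[cf.\ \cite{MT}, \cite{H}]\label{prop:forms}
A module $V$ is pseudo-unitarizable iff $V\simeq V^\sharp$.
\end{proposition}
\begin{proof}
If $F$ is admissible, then $F(V_\mf,V_\nf)$ is killed by $\mf+\nf$, so it is zero
for $\mf\ne\nf$. The axioms therefore say exactly that $v\mapsto F(v,\cdot)$ is a
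homomorphism $V\to V^\sharp$. On each weight space $F$ is given by a square
matrix. Non-degeneracy of $F$ and bijectivity of the homomorphism both mean that
all these matrices are invertible.
\end{proof}

\section{The weight modules}\label{sec:modules}
\subsection{Notation}
An ideal $\mf\in\om$ is a \emph{break} if $t\in\mf$. On letters and words,
$\dagger$ interchanges $\lx$ and $\ly$ and fixes all other letters.

Suppose that $\om$ is finite, with $p$ elements and $m$ breaks. Fix
$\mf_0\in\om$. If $m>0$, take $\mf_0$ to be a break, and number the breaks
$\mf_j$, $j\in\Z/m\Z$, in the order in which $\si$ visits them. An
\emph{$m$-word} is a word in $\lx,\ly$ of length divisible by $m$. It is
\emph{non-periodic} if it is not a power of a shorter $m$-word.

Put $\K=\K_{\mf_0}$ and $\tau=\si^p$. Let $q\in\K$ be the product of those
residues of $\si(t),\si^2(t),\dots,\si^p(t)$ modulo $\mf_0$ that are nonzero.
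This is the element called $\xi$ in \cite[Theorem 5.6]{H} when $m=0$, and $q$ in
\cite[Theorem 5.12]{H} when $m>0$. Put $\{k\}=q\tau(q)\cdots\tau^{k-1}(q)$, so
that
\begin{equation}\label{eq:cocycle}
\{k+l\}=\{k\}\,\tau^k(\{l\}).
\end{equation}

Given a positive multiple $N$ of $p$, put $\theta=\si^N$ and
$P=\K[x,x^{-1};\theta]$, where $x\al=\theta(\al)x$. A \emph{polynomial} will
always be an element
\[f=\al_0+\al_1x+\dots+\al_dx^d\in P,\qquad d\ge1,\quad\al_0\al_d\ne0.\]
Then $P/Pf$ has the $\K$-basis $1,x,\dots,x^{d-1}$. We call $f$ and $g$
\emph{similar}, $f\sim g$, if $P/Pf\simeq P/Pg$. Multiplying $f$ on either side
by a unit of $P$ does not change this module up to isomorphism. Using
$\K[x;\theta]$ in place of $P$ gives the same quotient and the same notion of
similarity, since a map commuting with $x$ also commutes with $x^{-1}$.

\subsection{Chains}
\begin{definition}
Let $I$ be a nonempty interval of $\Z$, or $\Z/N\Z$. A \emph{chain} is a module
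$V=\bigoplus_{i\in I}M_i$, decomposed into nonzero subspaces
$M_i\subseteq V_{\nf_i}$ called \emph{blocks}, with the following data. Whenever
$i,i+1\in I$, we have $\nf_{i+1}=\si(\nf_i)$, a $\si$-semilinear bijection
$T:M_i\to M_{i+1}$, and a letter $u_i\in\{1,\lx,\ly\}$, which is $1$ exactly when
$\nf_i$ is not a break. For $v\in M_i$ we require
\begin{equation}\label{eq:chain}
Xv=T(\la_iv),\quad YTv=\mu_iv,\qquad\text{where}\quad
(\la_i,\mu_i)=\begin{cases}(t,1),&u_i=1,\\(1,0),&u_i=\lx,\\(0,1),&u_i=\ly.\end{cases}
\end{equation}
If there is a first block, $Y$ kills it. If there is a last block $M_i$, then $X$
kills it, so that $\nf_i$ is a break, and we put $u_i=0$. The \emph{tail} at $i$
is the word $U_i=u_iu_{i+1}\cdots$, which is infinite or ends in $0$. The chain
is a \emph{string} if $I$ is an interval, and a \emph{band} if $I=\Z/N\Z$.
\end{definition}

\subsection{The five families}
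\subsubsection{Strings}
A string with one-dimensional blocks has a basis consisting of the vectors
$T^kv$, for any nonzero $v$ in a block. So it is determined up to isomorphism by
its weights and letters. Three of the families are of this kind.
\begin{itemize}
\item $V(\om)$, for $\om$ infinite without breaks, has one block of each weight.
\item $V(\om,S,I_X)$, for $\om$ infinite with breaks, has one block of each
weight in an interval $S\subseteq\om$. The first element of $S$, if any, directly
follows a break, and the last, if any, is a break. Let $I(S)$ be the set of
breaks $\mf\in S$ with $\si(\mf)\in S$. The letter is $\lx$ on the subset
$I_X\subseteq I(S)$ and $\ly$ on $I(S)\setminus I_X$.
\item $V(\om,j,w)$, for $\om$ finite with breaks and $w=z_1\cdots z_n$ a word in
$\lx,\ly$, starts at the weight $\si(\mf_{j-1})$. It has the letters
$z_1,\dots,z_n$ at the first $n$ breaks it meets, and ends at the next break.
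\end{itemize}

\subsubsection{Bands}
Let $\om$ be finite, $p\mid N$ and $\nf_i=\si^i(\mf_0)$. Choose letters
$u=(u_i)_{i\in\Z/N\Z}$ as in the definition, and a polynomial $f$. Its companion
matrix $C_f$ acts on the standard basis of $\K^d$ by $C_fe_s=e_{s+1}$ for $s<d$
and $C_fe_d=-\sum_{k<d}(\al_k/\al_d)e_{k+1}$. Let $B(u,f)$ be the band with
letters $u$ and
\[M_i=(\K_{\nf_i})^d,\qquad Tv=\si(C_fv)\ \text{ on }M_0,\qquad
Tv=\si(v)\ \text{ on the other blocks}.\]
The remaining two families are as follows.
\begin{itemize}
\item $V(\om,f)=B(u,f)$, where $m=0$, $N=p$ and all letters are $1$.
\item $V(\om,w,f)=B(u,f)$, where $m>0$, $w=z_1\cdots z_n$ is a nonempty $m$-word,
$N=pn/m$, and the letters at the breaks among $\nf_0,\dots,\nf_{N-1}$ are
$z_1,\dots,z_n$.
\end{itemize}

In any band with $\nf_0=\mf_0$, the block $M_0$ is a $P$-module on which $x$ acts
as $T^N$. In $B(u,f)$ it is generated by $e_1$, which is killed by
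$\theta(f)=xfx^{-1}$. Hence $M_0\simeq P/Pf$. Conversely,
\begin{equation}\label{eq:recognize}
\text{a band with $\nf_0=\mf_0$, letters $u$ and $M_0\simeq P/Pf$
is isomorphic to $B(u,f)$.}
\end{equation}
Indeed, a $P$-isomorphism $\Phi_0$ between the blocks at $0$ extends, as
$T^i\Phi_0T^{-i}$ on $M_i$, to a map commuting with $T$, hence with $X$ and $Y$.

Put $u[s]_i=u_{i+s}$. The bijection $T^{lp}:M_0\to M_{lp}$ is $\tau^l$-semilinear
and commutes with $T^N$. So renumbering the blocks and using
\eqref{eq:recognize} gives
\begin{equation}\label{eq:rotate}
B(u,f)\simeq B\big(u[lp],\tau^l(f)\big),
\end{equation}
where $\tau^l$ acts on coefficients. Call $u$ \emph{primitive} if $u[lp]=u$ only
when $N\mid lp$. This holds for $V(\om,f)$. It holds for $V(\om,w,f)$ when $w$ is
non-periodic, because a word of length $n$ fixed by rotation through $lm$ places
is a power of its prefix of length $\gcd(lm,n)$.

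\begin{remark}
By \cite[Theorem 5.7]{DGO}, every indecomposable module is isomorphic to a member
of these families, with $P/Pf$ indecomposable and, in the last family, $w$
non-periodic. This explains the choice of families but is not used below. For the
last family, \cite{H} takes a monic indecomposable $f\ne x^d$ in $\K[x;\theta]$.
Such an $f$ has $\al_0\ne0$, since by Fitting's lemma $x$ acts nilpotently or
bijectively on the quotient by $f$.
\end{remark}

\begin{remark}\label{rem:conv}
In the notation of \cite[Section 4.2]{H}, each vector $[\mf,e_k]$ spans a block
of $V(\om,j,w)$. The vectors $[\mf,e_{k1}],\dots,[\mf,e_{kd}]$ are the standard
basis of a block of $V(\om,w,f)$, and $M_0$ is the block with $\mf=\mf_0$, $k=n$.
With this dictionary \eqref{eq:chain} gives exactly the formulas printed there,
with one exception. If $z_1=\ly$ and $f$ is monic, the printed formula for
$Y:M_1\to M_0$ in the last family is $C_{f^\circ}^{-1}\si^{-1}$, where
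\[f^\circ=1+\sum_{r=1}^d\tau^{d-r}(\al_{d-r})x^r.\]
It thus defines our $V(\om,w,f^\circ)$, and for that module Theorem
\ref{thm:second} is to be applied to $f^\circ$. The replacement cannot be
omitted; see Section \ref{sec:example}. Our normalization is the one described in
\cite[Remark 5.15]{H}, and the one needed for the rotation isomorphism
\eqref{eq:rotate}, by which \cite{H} treats the case $z_1=\ly$. It is also the
one used in \cite{HR}.
\end{remark}

\section{Determination of the pseudo-unitarizable modules}\label{sec:main}
\subsection{Duals and isomorphisms of chains}

\begin{lemma}\label{lem:dual}
Let $V$ be a chain. Put $c_i=t$ if $u_i=1$, and $c_i=1$ otherwise. Then
$V^\sharp$ is a chain with blocks $M_i^\sharp$, weights $\nf_i$, letters
$u_i^\dagger$, and shift defined by
\begin{equation}\label{eq:dualshift}
(T\ph)(Tv)=\si\big(c_i^{-1}\ph(v)\big)\qquad(\ph\in M_i^\sharp,\ v\in M_i).
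\end{equation}
\end{lemma}
\begin{proof}
Since $c_i$ is invertible modulo $\nf_i$, the formula defines a $\si$-semilinear
bijection $M_i^\sharp\to M_{i+1}^\sharp$. As $\la_i$ and $\mu_i$ are fixed by
$\ast$,
\[(X\ph)(Tv)=\si\big(\ph(YTv)\big)=\si\big(\mu_i\ph(v)\big),\qquad
(YT\ph)(v)=\si^{-1}\big((T\ph)(Xv)\big)=c_i^{-1}\la_i\ph(v),\]
and $X\ph$, $YT\ph$ vanish on the other blocks. So \eqref{eq:chain} holds in
$V^\sharp$ with the pair $(c_i\mu_i,c_i^{-1}\la_i)$. For $u_i=1,\lx,\ly$ this pair
is $(t,1)$, $(0,1)$, $(1,0)$ respectively. Finally, $YV$ has no component in a
last block, so $X$ kills the dual of that block. Likewise $Y$ kills the dual of a
first block.
\end{proof}

\begin{lemma}\label{lem:poly}
We have $B(u,f)^\sharp\simeq B(u^\dagger,f^\vee)$, where
\[f^\vee=\sum_{k=0}^d\{kN/p\}\,\theta^k(\overline{\al_{d-k}})\,x^k.\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:dual} and \eqref{eq:recognize}, we must show that
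$M_0^\sharp\simeq P/Pf^\vee$. Put $D=\{N/p\}x\in P$. Then
$f^\vee=\sum_kD^{d-k}\,\overline{\al_k}$ by \eqref{eq:cocycle}. The ideal $\nf_i$
is a break iff $\si^{p-i}(t)\in\mf_0$, so $\prod_{i=0}^{p-1}\si^{p-i}(c_i)=q$ in
$\K$. Applying \eqref{eq:dualshift} $N$ times therefore gives
\[(D\ph)(xv)=\theta\big(\ph(v)\big)\qquad(\ph\in M_0^\sharp,\ v\in M_0).\]

Let $v_k$ be the class of $x^k$ in $M_0\simeq P/Pf$, so that
$\sum_k\al_kv_k=0$. Let $\ph_0,\dots,\ph_{d-1}$ be dual to the basis
$v_0,\dots,v_{d-1}$, and put $\ph_{-1}=\ph_d=0$. Then
$D\ph_0,\dots,D\ph_{d-1}$ is dual to the basis $v_1,\dots,v_d$. With
$\psi=\overline{\al_d}^{\,-1}D\ph_{d-1}$ we have
\begin{equation}\label{eq:telescope}
\overline{\al_k}\,\psi=D\ph_{k-1}-\ph_k\qquad(0\le k\le d),
\end{equation}
because both sides vanish on $v_1,\dots,v_{d-1}$ and take the value
$\overline{\al_k}/\overline{\al_d}$ on $v_d$. By \eqref{eq:telescope} and
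induction, every $\ph_k$ lies in $P\psi$. Now apply $D^{d-k}$ to
\eqref{eq:telescope} and sum over $k$. The right side telescopes, leaving
$f^\vee\psi=0$. Thus $P/Pf^\vee$ maps onto $M_0^\sharp$, and both have dimension
$d$.
\end{proof}

\begin{lemma}\label{lem:iso}
\begin{enumerate}
\item[(i)] If two chains $V,V'$ are isomorphic as modules, then for each block of
$V$ there is a block of $V'$ with the same weight and the same tail.
\item[(ii)] If $u$ is primitive, then $B(u,f)\simeq B(u,g)$ iff $f\sim g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi:V\to V'$ be an isomorphism, with components $\Phi_{ji}:M_i\to M'_j$
between blocks of equal weight. Order the letters by $\lx<0<\ly<1$, and the tails
lexicographically.

If $u_i=u'_j\ne0$, then
\begin{equation}\label{eq:commute}
\Phi_{j+1,i+1}T=T\Phi_{ji},
\end{equation}
because $T=X$ at the letter $\lx$, and $T^{-1}=Y$ at the letters $\ly$ and $1$.

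If $u_i>u'_j$, then $\Phi_{ji}=0$. Indeed, neither letter is $1$, as the weights
agree. If $u'_j=\lx$, then $X$ kills $M_i$ and is injective on $M'_j$. Otherwise
$u_i=\ly$ and $u'_j=0$, so $M_i\subseteq YV$ while $YV'$ has no component in
$M'_j$.

Moving by \eqref{eq:commute} to the first place where two tails differ, we find
that $\Phi_{ji}=0$ whenever $U_i>U'_j$. Fix a weight $\nf$ and a tail $U$. Let
$V^{\ge}$ and $V^{>}$ be the sums of the blocks of weight $\nf$ with tail $\ge U$
and $>U$ respectively, and similarly for $V'$. We have shown that $\Phi$ respects
these subspaces, and the same applies to $\Phi^{-1}$. So $\Phi$ induces an
isomorphism
\[V^{\ge}/V^{>}\longrightarrow (V')^{\ge}/(V')^{>}.\]
Each side is the sum of the blocks with weight $\nf$ and tail $U$. This proves
(i).

In (ii), take $\nf=\mf_0$ and $U=U_0$. By primitivity only the block at $0$
occurs on either side. Hence $\Phi_{00}$ is bijective. It commutes with $T^N$ by
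\eqref{eq:commute}, so $P/Pf\simeq P/Pg$. The converse is \eqref{eq:recognize}.
\end{proof}

From now on we use Proposition \ref{prop:forms} without comment.

\subsection{Infinite orbits, and modules of the first kind}
\begin{theorem}\label{thm:strings}
We have $V(\om)^\sharp\simeq V(\om)$,
\[V(\om,S,I_X)^\sharp\simeq V(\om,S,I(S)\setminus I_X),\qquad
V(\om,j,w)^\sharp\simeq V(\om,j,w^\dagger).\]
A module in these three families is pseudo-unitarizable iff it is simple, iff
none of its letters is $\lx$ or $\ly$. The last condition always holds for
$V(\om)$. It means $I(S)=\emptyset$ for $V(\om,S,I_X)$, and that $w$ is empty for
$V(\om,j,w)$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:dual} gives the duals, and shows that $V\simeq V^\sharp$ if $\lx$
and $\ly$ do not occur. Conversely, let $V\simeq V^\sharp$ and $i\in I$. By Lemma
\ref{lem:iso}(i) there is a $k$ with $\nf_k=\nf_i$ and $U_k^\dagger=U_i$. Then
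$k=i$: compare the weights if $\om$ is infinite, and the lengths of the tails if
$\om$ is finite. So $u_i^\dagger=u_i$, that is, $u_i\ne\lx,\ly$.

If $u_i=\lx$, then $\bigoplus_{k>i}M_k$ is a proper nonzero submodule. If
$u_i=\ly$, then $\bigoplus_{k\le i}M_k$ is one. If neither letter occurs, only a
last block can lie at a break, so the blocks have distinct weights. A nonzero
submodule then contains a block, and hence all blocks by \eqref{eq:chain}.
\end{proof}

\subsection{Finite orbit without breaks}
\begin{theorem}\label{thm:nobreaks}
We have $V(\om,f)^\sharp\simeq V(\om,f^\vee)$, where
$f^\vee=\sum_{k=0}^d\{k\}\,\tau^k(\overline{\al_{d-k}})\,x^k$. The module
$V(\om,f)$ is pseudo-unitarizable iff $f\sim f^\vee$.
\end{theorem}
\begin{proof}
Apply Lemmas \ref{lem:poly} and \ref{lem:iso}(ii) with $N=p$ and $u^\dagger=u$.
\end{proof}

\subsection{Modules of the second kind}
\begin{theorem}\label{thm:second}
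Let $V=V(\om,w,f)$. Then $V^\sharp\simeq V(\om,w^\dagger,f^\vee)$, with $f^\vee$
as in Lemma \ref{lem:poly}. Moreover:
\begin{enumerate}
\item[(i)] If $w=w_0w_0^\dagger$ with $w_0$ of length $lm$, then
$V^\sharp\simeq V(\om,w,f^\sharp)$, where
\[f^\sharp=\sum_{k=0}^d\{2lk\}\,\tau^{(2k+1)l}(\overline{\al_{d-k}})\,x^k.\]
\item[(ii)] If $w$ is non-periodic, then $V$ is pseudo-unitarizable iff
$w=w_0w_0^\dagger$ for some $m$-word $w_0$ and $f\sim f^\sharp$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $V=B(u,f)$. The first assertion is Lemma \ref{lem:poly}.

(i) Here $N=2lp$ and $u^\dagger[lp]=u$, so $V^\sharp\simeq B(u,\tau^l(f^\vee))$
by \eqref{eq:rotate}. By \eqref{eq:cocycle} we have
$\{l\}\tau^l(\{2lk\})=\{2lk\}\tau^{2lk}(\{l\})$. Therefore
$\{l\}\,\tau^l(f^\vee)=f^\sharp\,\{l\}$, and $\tau^l(f^\vee)\sim f^\sharp$.

(ii) Suppose that $V\simeq V^\sharp$. Lemma \ref{lem:iso}(i), applied to $M_0$,
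gives $u^\dagger[lp]=u$ for some $l$ with $0\le lp<N$. Here $l\ne0$, since
$u^\dagger\ne u$. Also $u[2lp]=u$, so $2lp=N$ by primitivity. This says that
$w=w_0w_0^\dagger$ with $w_0$ of length $lm$. For such $w$, part (i) and Lemma
\ref{lem:iso}(ii) show that $V\simeq V^\sharp$ iff $f\sim f^\sharp$.
\end{proof}

\section{An example}\label{sec:example}
The following shows that the normalization in Remark \ref{rem:conv} matters.
Let $R=\C[h]$, $\si(h)=1-h$ and $t=2h$, and let $\ast$ conjugate coefficients.
The orbit of $\mf_0=(h)$ has $p=2$, $m=1$ and $q=2$. Take $w=\ly\lx$ and $f=x-a$
with $a\ne0$. Then $f^\sharp=1-4\overline{a}x$, so $V(\om,w,f)$ is
pseudo-unitarizable iff $|a|=1/2$.

The formulas printed in \cite[Section 4.2.5]{H} give instead
$V(\om,w,1-ax)$, which by Theorem \ref{thm:second} is pseudo-unitarizable iff
$|a|=2$. The necessity of this condition can be seen directly. On the
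$\mf_0$-weight space of that module $Y^2=\frac a2X^2\ne0$. Taking adjoints gives
$X^2=\frac{\overline a}2Y^2$, so $|a|=2$.

\end{document}
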